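\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\title{Non-elementary amenable groups with the\\ random walk exponents of the lamplighter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ev}{{\mathbf E}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\EG}{\mathsf{EG}}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\maketitle
\begin{abstract}
\noindent We construct a finitely generated amenable group that cannot be built from groups of subexponential growth by the elementary operations, and on which random walk has return probability $\exp(-n^{1/3+o(1)})$ and rate of escape $n^{1/2+o(1)}$. Both exponents are optimal: they are those of the lamplighter group, and no group of exponential growth has smaller ones.
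\end{abstract}

\section{Introduction}

Random walks give amenability a quantitative meaning. Let $Z_n$ be a symmetric random walk on a group, with steps supported on a finite generating set, and let $|\cdot|$ be word length. By \cite{kesten}, the group is amenable exactly when $\pr(Z_{2n}=1)$ decays subexponentially. There is a limit to how amenable a group of exponential growth can be, since every such group satisfies
\begin{itemize}
\item[(i)] $\pr(Z_{2n}=1)\le \exp(-cn^{1/3})$, by \cite{varopoulos}, and
\item[(ii)] $\ev|Z_n|\ge cn^{1/2}$, by \cite{lp}.
\end{itemize}
The lamplighter group $C_2\wr\Z$ attains both bounds.

Amenable groups are also sorted by how they are built. Close the finite and Abelian groups under subgroups, quotients, extensions and directed unions to get the class $\EG$. Do the same with the groups of subexponential growth to get $\SG$. If $\AG$ is the class of all amenable groups, then
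$$\EG\subsetneq\SG\subsetneq\AG .$$
The second inclusion is strict because of the Basilica group. It lies outside $\SG$ by \cite{gz}, and \cite{bv} proved it amenable, with a heat kernel lower bound $\exp(-cn^{2/3})$ and a rate of escape at most of order $n^{5/6}$. They point out that their method cannot bring the heat kernel exponent below $1/2$.

Finitely generated groups outside $\SG$ grow exponentially, so (i) and (ii) apply to them. We ask whether their algebraic complexity forces larger exponents, and show that it does not.

Here is the group. Fix multiples of three $d_k\ge 30\cdot4^k$, $k\ge0$, and put $p_0=1$, $p_{k+1}=d_kp_k$. Let $D=\{0,\dots,5\}$, let $X=\Z\times D^{\mathbb N}$ have coordinates $(x;\lambda_0,\lambda_1,\dots)$, and let $Y_k=\Z\times D^k$. The translation $t$ adds $1$ to $x$, and we write $y+m$ for $yt^m$. The \emph{line} through $y\in Y_k$ consists of the points
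$$y[6z+i]=(y+zp_k,\,i)\in Y_{k+1},\qquad z\in\Z,\ i\in D .$$
Thus $Y_{k+1}$ is the disjoint union of $6^kp_k$ lines, which we call $k$-lines. For a permutation $\pi$ of $\Z$, let $\pi_y$ send $y[m]$ to $y[m\pi]$ and fix the rest of $Y_{k+1}$. It acts on $X$ by leaving the later coordinates alone.

Let $F=\Alt(6)\times\Alt(6)$. For $f\in F$, let $\sigma_k(f)$ be the permutation of $\Z$ that commutes with translation by $6d_k$, acts by the two components of $f$ on
$$\{2d_k,\dots,2d_k+5\}\quad\mbox{and}\quad\{4d_k+3,\dots,4d_k+8\},$$
and fixes the other points of $[0,6d_k)$. Put $e_0=0\in Y_0$ and $e_k=(0;0,\dots,0,1)\in Y_k$ for $k\ge1$, and define
$$f_k=\sigma_k(f)_{e_k},\qquad f_{>k}=\prod_{j>k}f_j .$$
We call $f_k$ a \emph{gate of level} $k$. Gates of distinct positive levels have disjoint supports, so the infinite product makes sense. Our group $G$ is generated by
$$S=\{t,t^{-1}\}\cup\{f_0,\ f_{>0}\;:\;f\in F\}.$$

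Let $\omega$ be any positive nondecreasing function tending to infinity. In the next two theorems the sequence $d_k$ grows fast enough in terms of $\omega$, as specified in (\ref{fast}) below, and $Z_n$ is any symmetric, finitely supported random walk on $G$.

\begin{theorem}\label{speed}
The group $G$ is residually finite and is not in $\SG$. For all large $n$,
$$\ev|Z_n|\le \omega(n)\sqrt{n\log n}.$$
\end{theorem}

\begin{theorem}\label{heat}
For all large $n$,
$$\pr(Z_{2n}=1)\ge\exp\big(-\omega(n)\,n^{1/3}(\log n)^{2/3}\big).$$
For $n$ outside a set of logarithmic density zero, the factor $(\log n)^{2/3}$ can be omitted.
\end{theorem}

In particular $G$ is amenable, and by (i) and (ii) its two exponents are exactly $1/3$ and $1/2$. Section \ref{s.ss} shows that $G\notin\SG$. Section \ref{s.conf} proves Theorem \ref{heat} and bounds the F\o lner function by $\exp(\omega(r)\,r\log r)$. Section \ref{s.esc} treats the rate of escape. In Section \ref{s.gen} we deduce that every larger exponent below $1$ also occurs in $\AG\setminus\SG$.

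Groups acting on rooted trees were used by \cite{brieussel} and \cite{av} to prescribe entropy and rate of escape, and \cite{mb} found simple groups with sublinear rate of escape. \cite{bz} realized the whole range allowed by (i) and (ii), but with groups in $\EG$. Closest to Theorem \ref{heat} are the estimates of \cite{kv} and \cite{sz} for bubble groups and cyclic Neumann--Segal groups, which also come from confining a walk on long cycles. We know of no earlier group outside $\EG$ with heat kernel exponent $1/3$ along all $n$.

Our construction borrows directed copies of a perfect group from \cite{neumann} and \cite{segal}, and the placement of two finite groups at distant sites from \cite{bz}. The new feature is that a single translation drives all the copies of the group at all levels. The relative motion of these copies has bounded energy, so they can be confined together at the cost of confining one.

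\section{Self-similarity of $G$}\label{s.ss}

Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}g^h$. A \emph{section} is a quotient of a subgroup. Throughout, $C_k$ denotes a quantity that depends only on $d_0,\dots,d_{k-1}$, and $c$ a constant that depends only on the step distribution. Each may be enlarged finitely many times. It is essential that $C_k$ does not depend on $d_k$.

A \emph{class of level} $k$ is a subset of $X$ obtained by prescribing $x$ mod $p_k$ and $\lambda_0,\dots,\lambda_{k-1}$. Gates of level at least $k$ preserve each such class, while $t$ and the other gates permute them. Since classes separate points, $G$ is residually finite. Let $o_k=(0;0,\dots,0)\in Y_k$, and let $U_k$ be its class of level $k$. Then
$$o_{k+1}=o_k[0],\qquad e_{k+1}=o_k[1].$$
The gate $f_k$ is supported on the level $k$ class of $e_k$, and $f_{>k}$ is supported on $U_k$.

Let $P_k$ be generated by $t$ and the gates of level less than $k$. This group depends only on $d_0,\dots,d_{k-1}$. It acts on $Y_k$, commutes with $t^{p_k}$, and leaves the later coordinates alone. Hence
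\begin{equation}\label{conj}
y[m]g=(yg)[m],\qquad (\pi_y)^g=\pi_{yg}\qquad (g\in P_k,\ y\in Y_k).
\end{equation}
Let $W_k$ be generated by the conjugates of $\sigma_k(F)$ under translations by multiples of $6$. For each block $\{3i,\dots,3i+5\}$, it contains all even permutations of that block, repeated with period $6d_k$. In particular $W_k$ is transitive on $\Z$. By (\ref{conj}) and induction, $P_k$ is transitive on $Y_k$, and $P_{k+1}$ contains $\pi_y$ for all $\pi\in W_k$ and $y\in Y_k$.

\begin{lemma}\label{separate}
For $f\in F$, the elements $f_k$ and $f_{>k}$ lie in $G$ and have length at most $C_k$. In particular $P_k\le G$ for all $k$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Assume it for smaller indices. Let $\pi\in W_{k-1}$ be the periodically repeated $3$-cycle $(0\;2\;3)$, and let $g=\pi_{o_{k-1}}\in P_k$. Then $|g|\le C_k$. The element $g$ fixes the class of $e_k$ pointwise and carries $U_k$ to a third class. Since $f_{>k-1}=f_kf_{>k}$, we get
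$$[\,f_{>k-1},\,(f'_{>k-1})^g\,]=[f,f']_k\qquad(f,f'\in F).$$
As $F$ is finite and perfect, every $f_k$ has length at most $C_k$. The same follows for $f_{>k}=f_k^{-1}f_{>k-1}$.
\end{proof}

\begin{lemma}\label{growth}
The group $G$ has exponential growth.
\end{lemma}

\begin{proof}
Take $f\ne1$ in the first factor of $F$, and put $g_m=(f_{>0})^{t^m}$ for $0\le m<n$. These elements preserve $x$. Choose $j\ge1$ with $p_{j+1}>n$. On the fibre $x=p_{j+1}/3+m$, the element $g_m$ changes the coordinate $\lambda_j$ of some point, and the other $g_{m'}$ preserve $\lambda_j$. So the $2^n$ products $\prod_{m\in I}g_m$, taken in increasing order, are distinct. Each has length at most $3n$.
\end{proof}

Let $G^{(k)}$ be the group defined by the shifted sequence $d_k,d_{k+1},\dots$. Everything in this section applies to it as well. Identify $U_k$ with $X$ by dividing $x$ by $p_k$ and dropping $\lambda_0,\dots,\lambda_{k-1}$. Then
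\begin{equation}\label{self}
t^{p_k},\quad \sigma_k(f)_{o_k},\quad f_{>k}
\end{equation}
act on $U_k$ as the generators $t,\ f_0,\ f_{>0}$ of $G^{(k)}$.

\begin{lemma}\label{normal}
Every nontrivial normal subgroup $N$ of $G$ has some $G^{(k)}$ as a section.
\end{lemma}

\begin{proof}
Let $K$ be generated by the conjugates of all $f_0$ and $f_{>0}$ under powers of $t$. It is perfect and normal in $G$. The proof of Lemma \ref{separate} shows that $K$ contains $f_1$ and $f_{>1}$, so it also contains the conjugate $\sigma_1(f)_{o_1}$ of $f_1$. Moreover $K$ contains $\pi_{o_0}$ for all $\pi\in W_0$. If $0\pi=6d_0$, this element acts on $U_1$ as $t^{p_1}$. By (\ref{self}), $G^{(1)}$ is a section of $K$.

Some $g\in N$ moves a class of some level $k$. After conjugating, we may assume that this class is $U_k$. By (\ref{self}), $G$ contains a copy of the corresponding subgroup $K^{(k)}\le G^{(k)}$ supported on $U_k$. For $u,v$ in this copy, $u^g$ commutes with both $u$ and $v$. Therefore $[u^{-1},v]=[[u,g],v]\in N$. Since $K^{(k)}$ is perfect, $N$ contains the copy, and so has $G^{(k+1)}$ as a section.
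\end{proof}

The following argument is of the kind used by \cite{gz}.

\begin{proposition}\label{notSG}
The group $G$ is not in $\SG$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the class of groups that have no $G^{(k)}$ as a section. By Lemma \ref{growth} it contains the groups of subexponential growth. It is closed under subgroups and quotients. It is closed under directed unions because each $G^{(k)}$ is finitely generated.

For extensions, suppose that $M$ is normal in $\Gamma$ and that $H\le\Gamma$ maps onto $G^{(k)}$. If $H\cap M$ has trivial image, then $\Gamma/M\notin\mathcal C$. Otherwise $M\notin\mathcal C$, by Lemma \ref{normal} applied to $G^{(k)}$. Thus $\SG\subseteq\mathcal C$, whereas $G\notin\mathcal C$.
\end{proof}

\section{Confining the random walk}\label{s.conf}

Write each step of the walk as a word of length at most $\ell$ in $S$. After randomizing this choice if necessary, the law of the word is invariant under formal inversion. We use $Z_n$ both for the concatenation of the first $n$ words and for its value in $G$.

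For a word $w$, let $\tau(w)$ be the exponent sum of $t$. Follow a point $\xi\in X$ as the letters of $w$ are applied. Whenever a gate of level $j$ moves it along a $j$-line from $y[m]$ to $y[m']$, record $m'-m$. Let $\delta_j(\xi,w)$ be the sum of these records. It depends on $\xi$ only through its class of level $j+1$. It is a \emph{cocycle}, meaning that
$$\delta_j(\xi,uw)=\delta_j(\xi,u)+\delta_j(\xi u,w),\qquad \delta_j(\xi w,w^{-1})=-\delta_j(\xi,w).$$
For a single letter, $|\delta_j|\le5$, and $\delta_j$ vanishes on all but at most $12$ classes.

Put $M_k=1+\sum_{j\le k}2^jp_j$. To a large number $R$ we attach
$$k=k(R)=\min\{k:10M_kR\le p_{k+2}\},\qquad L=M_kR .$$
The minimum exists because $M_k\le2^{k+1}p_k$, and it tends to infinity with $R$. Minimality gives
\begin{equation}\label{scale}
d_k\le p_{k+1}\le C_kR .
\end{equation}
We can now say how fast the sequence must grow. With the final value of $C_k\ge p_k$ in our proofs, choose each $d_k$ in turn so large that
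\begin{equation}\label{fast}
C_k\le\log d_k,\qquad C_k^2\le\omega\big(\sqrt{d_k/C_k}\,\big).
\end{equation}
By (\ref{scale}), for $k=k(R)$ and $R$ large we then have
\begin{equation}\label{small}
C_k\le2\log R,\qquad C_k\le\omega(\sqrt R)^{1/2}.
\end{equation}

Call a word \emph{$R$-confined} if each of its prefixes $u$ satisfies
$$|\tau(u)|\le R,\qquad|\delta_j(\xi,u)|\le2^jR\quad\mbox{for all }\xi\in X,\ j\le k .$$
Let $\Omega_R\subseteq G$ be the set of values of such words. We show that $\Omega_R$ is small, and then that the walk has a fair chance of staying in it.

For $y\in Y_{k+1}$ and $f\in F$ define the \emph{lamps}
$$\alpha_y(f)=\sigma_{k+1}(f)_y,\qquad\beta_y(f)=(f_{>k+1})^g,$$
where $g\in P_{k+1}$ sends $o_{k+1}$ to $y$. All such $g$ agree on $U_{k+1}$, so the choice does not matter. Conjugation by any $g\in P_{k+1}$ replaces the index $y$ of a lamp by $yg$. Also
\begin{equation}\label{tail}
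f_{>k}=\beta_{o_k[0]}(f)\,\alpha_{o_k[1]}(f).
\end{equation}
Let $B$ be the group generated by the lamps whose index satisfies $|x(y)|\le L$. For a word $w$, let $\bar w\in P_{k+1}$ be its value after all gates of level above $k$ are deleted.

\begin{lemma}\label{count}
The group $B$ is the direct product of the subgroups $\alpha_y(F)$ and $\beta_y(F)$ with $|x(y)|\le L$. If $w$ is $R$-confined, then $w\in B\bar w$, and $\bar w$ changes $x$ by at most $L$ at every point. Consequently
$$\log\#\Omega_R\le C_k(R+p_{k+1}\log R).$$
\end{lemma}

\begin{proof}
Write $d=d_{k+1}$. The lamps with index $y$ are supported on points of $X$ above the line through $y$. In the coordinate $m$ of $y[m]$, taken modulo $6d$, the support of $\beta_y$ lies in $\{0,1\}$, and that of $\alpha_y$ lies in $\{2d,\dots,2d+5\}\cup\{4d+3,\dots,4d+8\}$. These three intervals have at most $6$ points each, and their cyclic distances are at least $2d-8$. Another admissible index defining the same line shifts them by $6z$, where $0<|z|\le2L/p_{k+1}\le d/5$. Since $6d/5<2d-8$, the subgroups in question have disjoint supports.

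Deleting the gates above level $k$ does not change the classes of level $k+1$ visited by a point. So it does not change $\delta_j$ for $j\le k$. Only gates of level $j$ alter $\lambda_j$. If they shift $x$ by a total of $zp_j$, then $|\delta_j-6z|\le5$, and so $|z|\le|\delta_j|$. Hence for every prefix $u$ of $w$, the element $\bar u$ changes $x$ by at most
$$|\tau(u)|+\sum_{j\le k}p_j\max_\xi|\delta_j(\xi,u)|\le L .$$
The element $w\bar w^{-1}$ is a product of conjugates $\bar uf_{>k}\bar u^{-1}$ with $u$ a prefix. By (\ref{tail}) these lie in $B$.

Finally, $\log\#B\le C_kL$. The element $\bar w$ is determined by the images of $6^{k+1}p_{k+1}$ points of $Y_{k+1}$, and each image has at most $6^{k+1}(2L+1)$ possible values.
\end{proof}

The next lemma is a variational estimate with the ground state of a cube. What matters is that its bound does not involve the dimension.

\begin{lemma}\label{cube}
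Let $I$ be a finite set. Let $A_1,A_2,\dots$ be independent random affine maps of $\R^I$, with a common finitely supported law that is invariant under inversion. Suppose that their linear parts permute the coordinates and that their translation parts have Euclidean norm at most $b$. Then for $r\ge4b$ and $n\ge1$,
$$\pr\big(\|0A_1\cdots A_i\|_\infty\le r\mbox{ for all }i\le n\big)\ge\exp(-20b^2n/r^2).$$
\end{lemma}

\begin{proof}
Let $Q=(-r/2,r/2)^I$. Put $\Phi(v)=\prod_{i\in I}\sqrt{2/r}\,\cos(\pi v_i/r)$ on $Q$, and $\Phi=0$ elsewhere. Then $\|\Phi\|_2=1$, and the partial derivatives of $\Phi$ are orthogonal in $L^2$, each of norm $\pi/r$. Therefore
$$\|\Phi(\cdot+u)-\Phi\|_2\le\|\partial_u\Phi\|_2=\pi|u|/r .$$
The operator $T\psi(v)=1_Q(v)\,\ev\,(1_Q\psi)(vA_1)$ is self-adjoint on $L^2(\R^I)$. Since $\Phi$ is invariant under permutations of the coordinates,
$$\langle T\Phi,\Phi\rangle\ge1-\frac{\pi^2b^2}{2r^2}\ge\exp(-10b^2/r^2).$$
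For even $n$, Jensen's inequality for the spectral measure gives $\langle T^n\Phi,\Phi\rangle\ge\exp(-10b^2n/r^2)$.

On the other hand,
$$\langle T^n\Phi,\Phi\rangle=\ev\int\Phi(v)\,\Phi(vA_1\cdots A_n)\,1\{vA_1\cdots A_i\in Q,\ 0\le i\le n\}\,dv .$$
The integral is at most $1$ by Cauchy--Schwarz. If it is nonzero, some $v$ has its whole trajectory in $Q$. Then each $0A_1\cdots A_i$ is the difference of $vA_1\cdots A_i$ and a coordinate permutation of $v$, so its sup norm is at most $r$. This proves the claim for even $n$. For odd $n$, use $n+1\le2n$.
\end{proof}

\begin{proposition}\label{stay}
For all large $R$ and all $n\ge1$, the word $Z_n$ is $R$-confined with probability at least $\exp(-cn/R^2)$.
\end{proposition}

\begin{proof}
Let $I$ consist of a symbol $*$ and all classes of levels $1,\dots,k+1$. A word $w$ acts affinely on $\R^I$ by
$$(vw)(*)=v(*)+\tau(w),\qquad(vw)(Uw)=v(U)+2^{-j}\delta_j(U,w),$$
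where $U$ has level $j+1$. The translation part of a letter has squared norm at most $12\cdot25\sum_j4^{-j}\le400$. Apply Lemma \ref{cube} with $b=20\ell$ and $r=R/2$. Within one step, $\tau$ and the $\delta_j$ change by at most $5\ell\le R/2$, so all prefixes are controlled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
By symmetry and Cauchy--Schwarz,
$$\pr(Z_{2n}=1)=\sum_g\pr(Z_n=g)^2\ge\pr(Z_n\in\Omega_R)^2/\#\Omega_R .$$
Lemma \ref{count} and Proposition \ref{stay} now give
\begin{equation}\label{master}
-\log\pr(Z_{2n}=1)\le cn/R^2+C_k(R+p_{k+1}\log R).
\end{equation}
Take $R=(n/\log n)^{1/3}$. By (\ref{scale}), the right side is at most $cC_kn^{1/3}(\log n)^{2/3}$. By (\ref{small}), $cC_k\le\omega(n)$ for large $n$. This is the first claim.

Now take $R=n^{1/3}$. The right side of (\ref{master}) is at most $cC_kn^{1/3}$ unless $R<p\log R$, where $p=p_{k+1}$. For large $n$, this inequality together with (\ref{scale}) and (\ref{fast}) forces
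$$(p/\log p)^3\le n\le(2p\log p)^3 .$$
Since $\log p_{k+1}\ge p_k$, the union of these intervals has logarithmic density zero.
\end{proof}

\begin{corollary}\label{folner}
For all large $r$ there is a nonempty $A\subset G$ with $\#(AS\setminus A)\le\#A/r$ and $\#A\le\exp(\omega(r)\,r\log r)$.
\end{corollary}

\begin{proof}
Take steps uniform on $S$, and let $n\to\infty$ in Proposition \ref{stay}. It follows that the walk killed outside $\Omega_R$ has top eigenvalue at least $1-c/R^2$. By Cheeger's inequality, some nonempty $A\subseteq\Omega_R$ has $\#(AS\setminus A)\le c\,\#A/R$. Take $R=cr$ and use Lemma \ref{count}, (\ref{scale}) and (\ref{small}).
\end{proof}

\section{The rate of escape}\label{s.esc}

To bound word length we write confined elements efficiently, by a parallel sorting algorithm. Here ``periodic'' means commuting with translation by $6d_k$. A \emph{wide layer} is a periodic permutation of $\Z$ that preserves either every block $\{6z,\dots,6z+5\}$ (first kind) or every block $\{6z+3,\dots,6z+8\}$ (second kind). It is a \emph{layer} if it is even on each of these blocks.

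\begin{lemma}\label{sort}
Let $\Delta\ge1$ be an integer. If $\pi\in W_k$ moves every point by at most $\Delta$, then $\pi$ is a product of at most $12\Delta$ layers.
\end{lemma}

\begin{proof}
Apply odd--even transposition sort to the sequence $(m\pi)_{m\in\Z}$. That is, alternately sort all pairs of positions $(2i,2i+1)$ and all pairs $(2i+1,2i+2)$. On $N$ items this algorithm finishes in $N$ rounds; see \citet[\S5.3.4, Exercise 37]{knuth}. For each integer $r$, the sequence $1\{m\pi>r\}$ equals $0$ for $m\le r-\Delta$ and $1$ for $m>r+\Delta$. So it is sorted after $2\Delta$ rounds. As this holds for every $r$, the permutation has by then become a translation. The sum of displacements over a period vanishes on $W_k$ and on each round, so this translation is trivial.

Each round is a periodic product of disjoint adjacent transpositions, hence a product of two wide layers. Thus $\pi$ is a product of $4\Delta$ wide layers.

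It remains to correct parities. Define the sign of a periodic permutation by its action on $\Z/6d_k\Z$. Then $\pi$ is even. Let $\rho_i$, for $i$ modulo $2d_k$, be the periodic transposition $(3i\;\;3i+1)$. The $\rho_i$ commute, and each is a wide layer of both kinds. By inserting $\rho_0\rho_0$ between consecutive factors where needed, we can make all $4\Delta$ wide layers even.

An even wide layer is a layer times an even number of the $\rho_i$. The latter product can be written as a product of distinct elements $\rho_i\rho_{i+1}$. Those with $i$ even form a layer of the first kind, and those with $i$ odd form a layer of the second kind. So each wide layer accounts for at most three layers.
\end{proof}

\begin{proposition}\label{length}
Let $w$ be $R$-confined, and suppose that $|\delta_k(\xi,w)|\le\Delta$ for all $\xi$, with $\Delta\ge1$ an integer. Then the value of $w$ in $G$ has length at most $C_k(R+d_k\Delta)$.
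\end{proposition}

\begin{proof}
Let $g\in P_k$ be obtained from $w$ by deleting the gates of level $k$ and above. By Lemma \ref{count}, $w=hvg$ with $h\in B$ and $v=\bar wg^{-1}$. We bound the three factors in turn.

As in Lemma \ref{count}, $g$ changes $x$ by at most $L$. The subgroup of $P_k$ that preserves every class of level $k$ has finite index, and its displacements embed it in $\Z^{6^kp_k}$. Subgroups of this lattice are undistorted, so $|g|\le C_kL$.

Represent each $k$-line by a point $y\in Y_k$ with $0\le x(y)<p_k$. Any layer on this line has the form
$$\prod_{z=0}^{d_k-1}t^{-zp_k}\,\sigma_k(f(z))_y\,t^{zp_k},\qquad f(z)\in F .$$
The powers of $t$ telescope, and $|\sigma_k(f)_y|\le C_k$ by Lemma \ref{separate} and (\ref{conj}). So the layer has length at most $C_kd_k$. Now $v$ is a product of $P_k$-conjugates of gates of level $k$. By (\ref{conj}) it acts on each $k$-line by an element of $W_k$, whose displacements are the values of $\delta_k(\cdot,w)$. Lemma \ref{sort}, applied to each of the $6^kp_k$ lines, gives $|v|\le C_kd_k\Delta$.

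For $h$, fix one of the representatives $y$, and let $z$ range over the integers with $|x(y)+zp_k|\le L$. Conjugate (\ref{tail}) by an element of $P_k$ of length at most $C_k$ that sends $o_k$ to $y$. Telescoping again, we find that
$$\prod_z\beta_{y[6z]}(f(z))\,\alpha_{y[6z+1]}(f(z))$$
has length at most $C_kL$, for any choice of the $f(z)$. Next conjugate by a layer of the first kind that acts in the same way on all blocks. Since $\Alt(6)$ is $2$-transitive, for any $i\ne i'$ in $D$ the element
$$\prod_z\beta_{y[6z+i]}(f(z))\,\alpha_{y[6z+i']}(f(z))$$
has length at most $C_k(L+d_k)$.

The commutator of two such elements with the same $i$ and different $i'$ is $\prod_z\beta_{y[6z+i]}([f(z),f'(z)])$. With the same $i'$ and different $i$, we isolate the $\alpha$-lamps instead. Since $F$ is finite and perfect, boundedly many such commutators produce any configuration of the lamps of $B$ indexed by this line. Summing over the lines and using (\ref{scale}) gives $|h|\le C_kR$.
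\end{proof}

A layer costs about $d_k$ letters, so we need $\delta_k$ to be smaller than $R$ by a factor of about $d_k$. This is why the two sites of a gate were placed far apart.

\begin{lemma}\label{corrector}
There is a function $\phi:X\to[0,5]$, constant on classes of level $k+1$, such that for every $s\in S$ and $\xi\in X$,
$$|\delta_k(\xi,s)-\phi(\xi s)+\phi(\xi)|\le12/d_k .$$
\end{lemma}

\begin{proof}
With $p=p_{k+1}$, put $\eta(x)=\min\{1,\,4\,\mathrm{dist}(x,p/3+p\Z)/p\}$ and
$$\phi=(1-\eta(x))\,\lambda_k+\eta(x)\,\big((\lambda_k+3)\bmod6\big).$$
On the first block of a gate of level $k$ we have $\eta=0$, and on the second we have $\eta=1$. In both cases $\phi$ is the position within the block. So the expression to be bounded vanishes when such a gate moves $\xi$. It also vanishes for gates of higher level. Any other move preserves $\lambda_k$, has $\delta_k=0$, and changes $x$ by at most $p_k$. It therefore changes $\phi$ by at most $3\cdot4p_k/p$.
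\end{proof}

The last ingredient is the forward--backward martingale decomposition of \cite{lz}, in the discrete form used by \cite{npss}.

\begin{lemma}\label{azuma}
Let $\theta$ be a cocycle on a finite $G$-set $I$, bounded by $b$ on each step of the walk. For $i\le n$ and $n\ge2$,
$$\pr\Big(\max_{\xi\in I}|\theta(\xi,Z_i)|>9b\sqrt{n\log n}\Big)\le4\,\#I\;n^{-8}.$$
\end{lemma}

\begin{proof}
Let $s_1,s_2,\dots$ be the steps. Choose $\xi_0$ uniformly in $I$, independently of them, and put $\xi_j=\xi_0Z_j$ and $m(\xi)=\ev\,\theta(\xi,s_1)$. The sum
$$M=\sum_{j=1}^i\big(\theta(\xi_{j-1},s_j)-m(\xi_{j-1})\big)$$
is the final value of a martingale with increments at most $2b$. The sequence $(\xi_i;s_i^{-1},\dots,s_1^{-1})$ has the same law as $(\xi_0;s_1,\dots,s_i)$. So $M'=\sum_j(\theta(\xi_j,s_j^{-1})-m(\xi_j))$ has the same law as $M$. Moreover
$$M-M'=2\theta(\xi_0,Z_i)-m(\xi_0)+m(\xi_i).$$
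Azuma's inequality gives $\pr(|\theta(\xi_0,Z_i)|>u+b)\le4\exp(-u^2/(8b^2n))$. Take $u=8b\sqrt{n\log n}$ and sum over the starting points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
The algebraic claims were proved in Section \ref{s.ss}. Put $R=50\ell\sqrt{n\log n}$ and $k=k(R)$. By (\ref{scale}) and (\ref{small}), for large $n$ there are at most $n$ classes of level $k+1$, and $k+3\le n$.

Apply Lemma \ref{azuma}, for every $i\le n$, to the cocycles $\tau,\delta_0,\dots,\delta_k$ with $b=5\ell$. Apply it also to the corrected cocycle of Lemma \ref{corrector} with $b=12\ell/d_k$. With probability at least $1-4n^{-5}$, the word $Z_n$ is $R$-confined and
$$\max_\xi|\delta_k(\xi,Z_n)|\le5+3R/d_k .$$
On this event, Proposition \ref{length} and (\ref{scale}) give $|Z_n|\le C_kR$. In any case $|Z_n|\le\ell n$. Hence $\ev|Z_n|\le cC_k\sqrt{n\log n}$, and (\ref{small}) completes the proof.
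\end{proof}

\section{Prescribed rates and generalizations}\label{s.gen}

Since $G$ contributes so little to a direct product, it moves the examples of \cite{bz} out of $\SG$ without changing their behavior. Call $\gamma:[1,\infty)\to[1,\infty)$ \emph{$a$-regular} if $\gamma(1)=1$ and both $\gamma(x)/x^a$ and $x/\gamma(x)$ are nondecreasing. Brieussel and Zheng prove that for every $1/3$-regular $\gamma$, some finitely generated group has a symmetric, finitely supported generating walk with $-\log\pr(Z_{2n}=1)\asymp\gamma(n)$. They also prove that for every $1/2$-regular $\gamma$, some such walk has $\ev|Z_n|\asymp\gamma(n)$.

\begin{theorem}
Let $\gamma(n)=o(n)$.
\begin{itemize}
\item[(a)] If $\gamma$ is $1/3$-regular and $\gamma(n)/(n^{1/3}(\log n)^{2/3})\to\infty$, then some group in $\AG\setminus\SG$ has a symmetric, finitely supported generating walk with $-\log\pr(Z_{2n}=1)\asymp\gamma(n)$.
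\item[(b)] If $\gamma$ is $1/2$-regular and $\gamma(n)/\sqrt{n\log n}\to\infty$, then some group in $\AG\setminus\SG$ has such a walk with $\ev|Z_n|\asymp\gamma(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\omega$ below the ratio that tends to infinity, and build $G$ accordingly. Let $\Gamma$ be the group of Brieussel and Zheng for $\gamma$. On $G\times\Gamma$, run their walk and the walk with steps uniform on $S$ independently. The steps generate the product because $1\in S$. Return probabilities multiply and word lengths add, so Theorems \ref{speed} and \ref{heat} give the estimates. The product is amenable because $\gamma(n)=o(n)$. It is not in $\SG$ because it contains $G$.
\end{proof}

\noindent{\bf Example.} Take $\gamma(n)=n^a$, and use $G$ itself at the endpoints. Together with (i) and (ii), this determines the exponents below $1$ that occur for finitely generated groups in $\AG\setminus\SG$. They form exactly the interval $[1/3,1)$ for the heat kernel, and exactly the interval $[1/2,1)$ for the rate of escape.

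\bigskip
\noindent{\bf Generalizations.} The proof of Proposition \ref{notSG} allows any building blocks that have no $G^{(k)}$ as a section. For instance, $W_j$ maps onto $\Alt(6d_j)$, so each $G^{(k)}$ has all finite groups as sections and satisfies no law. Thus $G$ remains out of reach of the elementary operations if all groups satisfying a law are added to the groups of subexponential growth.

Our bounds are optimal at the level of exponents only. We have not removed the factor $\omega$ or the logarithms. We do not know whether a group outside $\EG$ can have return probability exactly of order $\exp(-n^{1/3})$, or whether a finitely presented group outside $\SG$ can have the exponents of $G$.

\end{document}
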